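\documentclass{article}

\usepackage{amsmath, amssymb, amsthm, enumerate}
\usepackage[colorlinks, allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\demph}[1]{\textbf{#1}}
\newcommand{\glob}[1]{\textbf{\textit{#1}}}
\newcommand{\Dmx}[1]{D_{\max}(#1)}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\essinf}{ess\,inf}

\title{A short proof of the maximum diversity theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
Leinster and Roff proved that a compact Hausdorff space with a symmetric
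similarity kernel carries a probability measure whose diversity is maximal
at every order $q \in [0, \infty]$, and that the maximum is the same at
every order.

We give a proof whose main step is one application of the inequality
$2ab \leq a^2 + b^2$. Dividing a measure by its own typicality function and
normalising produces a new measure, whose diversity of order~$2$ is at
least the original diversity of order~$0$. The theorem follows by
maximising diversity of order~$2$, with no variational argument and no
limit in~$q$.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{S_intro}

The maximum diversity theorem says that infinitely many different
optimisation problems have a common solution. This paper derives it from a
single elementary inequality.

\paragraph{Diversity and its maximum}

Let $X$ be a compact Hausdorff space, and let $K \colon X \times X \to [0,
\infty)$ be continuous and positive on the diagonal. One thinks of $K(x,
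y)$ as the degree to which $x$ resembles $y$. The points might be
biological species, or they might be points of a metric space, with $K(x,
y) = e^{-d(x, y)}$.

A probability measure $\mu$ gives each point $x$ a \emph{typicality}
$(K\mu)(x) = \int K(x, y) \dd\mu(y)$. The \emph{diversity of order $q$} is
a power mean of its reciprocal:
\[
D_q^K(\mu) = \biggl( \int (1/K\mu)^{1 - q} \dd\mu \biggr)^{1/(1 - q)},
\]
interpreted as a limit when $q$ is $1$ or $\infty$. These quantities are
due to Leinster and Cobbold~\cite{LC} for finite $X$ and to Leinster and
Roff~\cite{LR} in general. Two orders may disagree about which of two
measures is the more diverse. The main result of~\cite{LR} (Theorem~7.1
there) is that they nevertheless share a maximiser and a maximum.

\begin{theorem*}[Leinster and Roff]
Suppose that $X$ is nonempty and $K$ is symmetric. Then some probability
measure on $X$ maximises every one of the functions $D_q^K$, for $q \in [0,
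\infty]$, and these functions all have the same maximum value.
\end{theorem*}

\paragraph{Earlier proofs}

The finite case goes back to Leinster~\cite{L09} and Leinster and
Meckes~\cite{LM}. The proof for compact spaces in~\cite{LR} adapts the
strategy of~\cite{LM}, and has three stages. First, $D_q^K$ is shown to be
weak$^*$ continuous for $0 < q < \infty$, by a partition of unity argument
when $q < 1$ (Proposition~4.8). Second, a maximiser of order $q \in (0, 1)$
is shown to be \emph{balanced}, meaning that its typicality is constant on
its support. This is done by perturbing it with approximations to Dirac
measures and differentiating under the integral sign (Proposition~6.3).
Third, one takes a cluster point of these maximisers as $q \to 0$ and
checks that their properties survive the limit.

We know of no other proof of the full theorem. The order $q = 2$ on its own
is much easier, since $1/D_2^K$ is a quadratic form. It was studied by
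Meckes~\cite{M13}, and Bouafia~\cite{B} has recently given a streamlined
account for compact metric spaces, referring to~\cite{LR} for the other
orders.

\paragraph{Reweighting}

Our proof reduces everything to that easy order. Given a probability
measure $\nu$, let $\nu^*$ be the probability measure proportional to
$\nu/K\nu$. We show that $D_0^K(\nu) \leq D_2^K(\nu^*)$. So if $\mu$
maximises $D_2^K$, then
\[
D_q^K(\nu) \leq D_0^K(\nu) \leq D_2^K(\nu^*) \leq D_2^K(\mu)
\]
for all $\nu$ and all $q \geq 0$, the first inequality being Jensen's.

This chain does two jobs. It bounds the diversities of all orders by one
number. And when $\nu = \mu$ and $q = 2$, its two ends agree, which forces
$\mu$ to be balanced and hence to attain the bound at every order. Of the
three stages above, all that remains is the continuity of a quadratic form.
For finite $X$ even that is obvious, so the argument shortens the finite
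case too.

\paragraph{Related ideas}

The ingredients are not new. Inequality~\eqref{eq:schur} below is the
symmetrisation estimate underlying Schur's test~\cite{S}. For matrices, the
operation $\nu \mapsto \nu/K\nu$ is an instance of the multiplicative
updates used in nonnegative quadratic programming~\cite{DM, LS, SSL}, and
Lee and Seung~\cite{LS} use the same estimate to prove that their update is
monotone. For graphs, our inequality is the step from the Motzkin--Straus
theorem to the Caro--Wei bound (Example~\ref{eg:graph}). The existence
argument for a maximiser of order~$2$ is standard (see Section~2.1
of~\cite{B}). That such a maximiser is balanced is familiar from potential
theory, where it is usually proved by a first variation, as in
Proposition~3 of~\cite{B}.

Willerton (\cite{W}, Theorem~2) deduced from the finite maximum diversity
theorem that the order-$0$ diversity of the uniform distribution on a
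metric space is at most the maximum diversity. We travel in the opposite
direction. Our contribution is the observation that reweighting compares
order~$0$ directly with order~$2$, and that this comparison implies the
whole theorem.

\paragraph*{Structure of the paper}

Section~\ref{S_background} lists the textbook facts that we assume, and
Section~\ref{S_diversity} sets up the definitions. The key inequality is in
Section~\ref{S_reweighting} and the theorem in Section~\ref{S_main}. No
result of~\cite{LR} is used. The last two sections are not needed for the
proof: Section~\ref{S_measurable} shows that the equality of the suprema
requires no topology, and Section~\ref{S_questions} raises two questions.

\paragraph*{Conventions}

Our terminology follows~\cite{LR}. In particular, measures are positive,
and those on a compact Hausdorff space are Radon.

\section{Preliminaries on measures and means}
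\label{S_background}

\paragraph*{Measures}

Let $X$ be a compact Hausdorff space and $C(X)$ the space of continuous
real functions on it. The set $P(X)$ of probability measures is given the
weak$^*$ topology, the coarsest making $\mu \mapsto \int g \dd\mu$
continuous for each $g \in C(X)$. We use the following standard facts (see,
for instance,~\cite{F}).
\begin{enumerate}[(a)]
\item
$P(X)$ is compact, by the Riesz and Banach--Alaoglu theorems.

\item
Every continuous real function on $X \times X$ is a uniform limit of finite
sums $\sum_i g_i(x) h_i(y)$ with $g_i, h_i \in C(X)$, by the
Stone--Weierstrass theorem.

\item
Each $\mu \in P(X)$ has a \demph{support} $\supp\mu$. It is a compact set
of full measure, and an open set has positive measure exactly when it meets
$\supp\mu$.

\item
If $\mu \in P(X)$ and $f \geq 0$ is a bounded Borel function, then the
measure $f\mu$ is again Radon.
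\end{enumerate}

\paragraph*{Power means}

Let $(X, \mu)$ be a probability space, and let $f$ be a measurable function
whose values lie almost everywhere in some compact subinterval of $(0,
\infty)$. Its \demph{power mean} of real order $t \neq 0$ is $M_t(\mu, f) =
(\int f^t \dd\mu)^{1/t}$, and we put
\[
M_0(\mu, f) = \exp \int \log f \dd\mu,
\qquad
M_{-\infty}(\mu, f) = \essinf_\mu f.
\]
If $f$ is almost everywhere equal to a constant, then all its means equal
that constant.

\begin{lem}
\label{lem:jensen}
For $t \in [-\infty, 1)$ we have $M_t(\mu, f) \leq \int f \dd\mu$, with
equality only if $f$ is constant almost everywhere.
\end{lem}

\begin{proof}
For finite $t$, this is Jensen's inequality with its equality case. Apply
it to the strictly concave function $s^t$ if $0 < t < 1$, to the strictly
concave function $\log s$ if $t = 0$, and to the strictly convex,
decreasing function $s^t$ if $t < 0$. For $t = -\infty$, integrate the
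almost everywhere nonnegative function $f - \essinf_\mu f$.
\end{proof}

\section{Typicality and diversity}
\label{S_diversity}

Here we define diversity and check that the definition makes sense.

\begin{defn}
A \demph{space with similarities} $(X, K)$ consists of a compact Hausdorff
space $X$ and a continuous function $K \colon X \times X \to [0, \infty)$
with $K(x, x) > 0$ for each $x$. It is \demph{symmetric} if $K(x, y) = K(y,
x)$ for all $x$ and $y$. The \demph{typicality function} of $\mu \in P(X)$
is
\[
(K\mu)(x) = \int K(x, y) \dd\mu(y).
\]
\end{defn}

\begin{lem}
\label{lem:basic}
Let $(X, K)$ be a space with similarities. Then:
\begin{enumerate}[(i)]
\item
$K$ is measurable for the product of the Borel $\sigma$-algebras;

\item
$K\mu$ is continuous, for each $\mu \in P(X)$;

\item
the function $\mu \mapsto \int K\mu \dd\mu$ is continuous on $P(X)$;

\item
$K\mu$ is strictly positive on $\supp\mu$, for each $\mu \in P(X)$.
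\end{enumerate}
\end{lem}

\begin{proof}
Statements (i)--(iii) hold with $K$ replaced by a finite sum $L(x, y) =
\sum_i g_i(x) h_i(y)$, where $g_i, h_i \in C(X)$, because
\[
L\mu = \sum_i g_i \int h_i \dd\mu,
\qquad
\int L\mu \dd\mu = \sum_i \int g_i \dd\mu \int h_i \dd\mu.
\]
If $|K - L| \leq \epsilon$ everywhere, then $|K\mu - L\mu| \leq \epsilon$
and $|\int K\mu \dd\mu - \int L\mu \dd\mu| \leq \epsilon$ for every $\mu
\in P(X)$. Uniform limits preserve measurability and continuity, so
(i)--(iii) follow from fact~(b).

For~(iv), let $x \in \supp\mu$. The open set $U = \{y : K(x, y) > K(x,
x)/2\}$ contains $x$, so $(K\mu)(x) \geq \mu(U) K(x, x)/2 > 0$.
\end{proof}

By (ii) and~(iv), the function $1/K\mu$ is bounded above and away from zero
on the compact set $\supp\mu$. We may therefore take its power means.

\begin{defn}
\label{defn:div}
Let $(X, K)$ be a space with similarities. For $q \in [0, \infty]$, the
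\demph{diversity of order $q$} of $\mu \in P(X)$ is
\[
D_q^K(\mu) = M_{1 - q}(\mu, 1/K\mu) \in (0, \infty).
\]
The measure $\mu$ is \demph{balanced} if $K\mu$ is constant $\mu$-almost
everywhere (equivalently, by continuity, constant on $\supp\mu$).
\end{defn}

A balanced measure has the same diversity at every order. For an arbitrary
$\mu \in P(X)$ and $q \in (0, \infty]$, Lemma~\ref{lem:jensen} gives
\begin{equation}
\label{eq:jensen}
D_q^K(\mu) \leq D_0^K(\mu),
\quad
\text{with equality only if $\mu$ is balanced.}
\end{equation}
The two orders with which we will calculate are
\[
D_0^K(\mu) = \int \frac{1}{K\mu} \dd\mu,
\qquad
D_2^K(\mu)
= \frac{1}{\int K\mu \dd\mu}
= \frac{1}{\iint K(x, y) \dd\mu(y) \dd\mu(x)}.
\]

\section{Reweighted measures}
\label{S_reweighting}

\glob{In this section and the next, $(X, K)$ is a nonempty symmetric space
with similarities.}

To make a biological community more diverse, one might try dividing the
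abundance of each species by its typicality, thereby favouring the unusual
ones.

\begin{defn}
\label{defn:rewt}
Let $\nu \in P(X)$, and let $f$ be the bounded Borel function equal to
$1/K\nu$ on $\supp\nu$ and to $0$ elsewhere. Then $\int f \dd\nu =
D_0^K(\nu)$. The \demph{reweighting} of $\nu$ is
\[
\nu^* = \frac{f\nu}{D_0^K(\nu)} \in P(X).
\]
\end{defn}

\begin{example}
\label{eg:delta}
Let $X$ be finite and $K$ the Kronecker delta. Then $D_0^K(\nu)$ is the
number of points in $\supp\nu$, and $\nu^*$ is the uniform distribution on
those points. Hence $D_0^K(\nu) = D_2^K(\nu^*)$.
\end{example}

For a general kernel, one half of this equality survives.

\begin{prop}
\label{prop:key}
$D_0^K(\nu) \leq D_2^K(\nu^*)$ for all $\nu \in P(X)$.
\end{prop}

\begin{proof}
For any bounded measurable $f \geq 0$,
\begin{align}
\iint K(x, y) f(x) f(y) \dd\nu(y) \dd\nu(x)
&\leq
\iint K(x, y) \, \frac{f(x)^2 + f(y)^2}{2} \dd\nu(y) \dd\nu(x)
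\nonumber \\
&=
\int f^2 \cdot K\nu \dd\nu.
\label{eq:schur}
\end{align}
The inequality holds because $K \geq 0$. The equality holds by the symmetry
of $K$ and Tonelli's theorem, which applies by Lemma~\ref{lem:basic}(i).

Now take $f$ as in Definition~\ref{defn:rewt}. The left-hand side is
$D_0^K(\nu)^2 / D_2^K(\nu^*)$. Since $f^2 \cdot K\nu = f$, the right-hand
side is $D_0^K(\nu)$. Rearranging gives the result.
\end{proof}

\begin{example}
\label{eg:graph}
Let $X$ be the vertex set of a finite graph, with $K(x, y) = 1$ if $x$ and
$y$ are equal or adjacent, and $K(x, y) = 0$ otherwise. The
Motzkin--Straus theorem~\cite{MS}, applied to the complementary graph, says
that the maximum of $D_2^K$ is the independence number $\alpha$. For
uniform $\nu$, Proposition~\ref{prop:key} therefore gives $\sum_x 1/(1 +
\deg x) \leq \alpha$, the bound of Caro and Wei~\cite{C, Wei}.
\end{example}

\section{The maximisation theorem}
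\label{S_main}

\begin{thm}[Leinster and Roff]
\label{thm:main}
For every nonempty symmetric space with similarities $(X, K)$:
\begin{enumerate}[(i)]
\item
there is some $\mu \in P(X)$ such that $D_q^K(\nu) \leq D_q^K(\mu)$ for all
$\nu \in P(X)$ and all $q \in [0, \infty]$;

\item
$\sup_{\nu \in P(X)} D_q^K(\nu)$ has the same value for all $q \in [0,
\infty]$.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma~\ref{lem:basic}(iii), $D_2^K$ is continuous on the nonempty
compact space $P(X)$. Let $\mu$ maximise it. By~\eqref{eq:jensen} and
Proposition~\ref{prop:key},
\begin{equation}
\label{eq:chain}
D_q^K(\nu) \leq D_0^K(\nu) \leq D_2^K(\nu^*) \leq D_2^K(\mu)
\end{equation}
for all $\nu \in P(X)$ and $q \in [0, \infty]$. Taking $\nu = \mu$ and $q =
2$ gives $D_2^K(\mu) = D_0^K(\mu)$, so $\mu$ is balanced,
by~\eqref{eq:jensen}. Hence $D_q^K(\mu) = D_2^K(\mu)$ for every $q$. Now
\eqref{eq:chain} says that each $D_q^K$ attains its maximum at $\mu$, and
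that the maximum is $D_2^K(\mu)$.
\end{proof}

The same statements follow for the entropies $H_q^K = \log D_q^K$. Write
$\Dmx{X}$ for the common maximum of the diversities, and call a measure
\demph{maximising} if it attains this value at every order $q \in [0,
\infty]$.

The chain~\eqref{eq:chain} also tells us how to recognise a maximising
measure. Part~(i) of the next result is Corollary~7.3 of~\cite{LR}.
Part~(ii) extends it to order~$0$ for a class of spaces that includes all
compact metric spaces with finite distances.

\begin{cor}
Suppose that $\nu \in P(X)$ maximises $D_q^K$ for one value $q \in [0,
\infty]$. Then $\nu$ is balanced and maximising, provided that either
\begin{enumerate}[(i)]
\item
$q > 0$, or

\item
$q = 0$ and $K$ is strictly positive everywhere.
\end{enumerate}
\end{cor}

\begin{proof}
Equality holds throughout~\eqref{eq:chain}. In case~(i), $\nu$ is then
balanced by~\eqref{eq:jensen}. In case~(ii), equality holds
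in~\eqref{eq:schur} for the function $f$ of Definition~\ref{defn:rewt}, so
\[
\iint K(x, y) \bigl( f(x) - f(y) \bigr)^2 \dd\nu(y) \dd\nu(x) = 0.
\]
As $K > 0$, the function $f$ is constant $\nu$-almost everywhere, and again
$\nu$ is balanced. In both cases, every diversity of $\nu$ equals
$D_q^K(\nu) = \Dmx{X}$.
\end{proof}

Some hypothesis is needed in~(ii): in Example~\ref{eg:delta}, every measure
of full support maximises $D_0^K$, but only the uniform one maximises
$D_2^K$.

\section{Measurable spaces}
\label{S_measurable}

The main role of compactness above was to supply a maximiser. If we ask
only for equality of the suprema, the topology can be discarded.

\glob{In this section, $X$ is a nonempty measurable space and $K \colon X
\times X \to [0, \infty)$ is bounded, symmetric and measurable for the
product $\sigma$-algebra.} Let $P(X)$ be the set of all probability
measures on $X$. We define $D_q^K(\nu) \in (0, \infty]$ as before, now
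allowing $1/K\nu$ to take the value $\infty$.

\begin{prop}
\label{prop:meas}
Put $m = \inf_{\nu \in P(X)} \int K\nu \dd\nu$. Then $\sup_{\nu \in P(X)}
D_q^K(\nu) = 1/m$ for all $q \in [0, \infty]$, where $1/0 = \infty$.
\end{prop}

\begin{proof}
We have $D_\infty^K(\nu) \leq D_q^K(\nu) \leq D_0^K(\nu)$, the second
inequality being Jensen's when $D_0^K(\nu)$ is finite and trivial
otherwise. So it is enough to prove that $\sup D_0^K \leq 1/m \leq \sup
D_\infty^K$.

Let $\nu \in P(X)$ and $\epsilon > 0$, and put $f = 1/(K\nu + \epsilon)$.
The proof of~\eqref{eq:schur} is still valid, so
\[
m \biggl( \int f \dd\nu \biggr)^2
\leq \iint K(x, y) f(x) f(y) \dd\nu(y) \dd\nu(x)
\leq \int f^2 \cdot K\nu \dd\nu
\leq \int f \dd\nu.
\]
Thus $\int f \dd\nu \leq 1/m$, and monotone convergence as $\epsilon \to 0$
gives $D_0^K(\nu) \leq 1/m$.

For the other bound, fix $a > m$. Given $\nu \in P(X)$, write $\eta = \int
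K\nu \dd\nu - m$ and $A = \{x : (K\nu)(x) \leq a\}$. If $m > 0$ then the
bound just proved implies that $K\nu > 0$ almost everywhere, and that
\[
\frac{(a - m)^2}{a} \, \nu(X \setminus A)
\leq \int \frac{(K\nu - m)^2}{K\nu} \dd\nu
= \eta - m + m^2 D_0^K(\nu)
\leq \eta.
\]
Here the first step holds because $(s - m)^2/s$ increases for $s \geq m$.
If $m = 0$, the inequality between the outer terms is Markov's. In either
case, choosing $\nu$ with $\eta$ small makes $\nu(A)$ as close to $1$ as we
please. The probability measure $\pi = 1_A \nu / \nu(A)$ satisfies $K\pi
\leq a/\nu(A)$ on $A$, so $D_\infty^K(\pi) \geq \nu(A)/a$. Hence $\sup
D_\infty^K \geq 1/a$ for every $a > m$, as required.
\end{proof}

\section{Further questions}
\label{S_questions}

(1)~By~\eqref{eq:jensen} and Proposition~\ref{prop:key}, diversity of any
order $q \in [0, 2]$ satisfies $D_q^K(\nu) \leq D_2^K(\nu^*)$, and the
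latter is at most $D_q^K(\nu^*)$ since power means increase with their
order. So one can try to approach the maximum by repeated reweighting, as
is done for matrices in~\cite{SSL}. This cannot always succeed, since every
balanced measure is a fixed point. For which compact metric spaces do the
iterates of every measure of full support converge to a maximising measure,
and how quickly?

(2)~The supremum in Proposition~\ref{prop:meas} need not be attained. For
the Kronecker delta on a countably infinite set, $D_2^K$ is finite but
unbounded. Which noncompact spaces admit a maximising measure?

\end{document}
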